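\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sd}{\mathbin{\Delta}}

\title{A short proof of the switch thresholds for perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of even order $n$. Its $k$-switch graph $\cH_k(G)$ has the
perfect matchings of $G$ as vertices, two being adjacent when one arises from
the other by replacing at most $k$ edges. Kang and Legrand-Duchesne proved that
$\cH_2(G)$ is connected and an expander if $\delta(G)\ge\lfloor 2n/3\rfloor+1$,
and that the same holds for $\cH_3(G)$ if $\delta(G)\ge n/2+2$.

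We give a short proof of these results, of their bipartite analogues and of
their Ore-type versions. One family of walks yields both connectedness and
expansion, and one counting argument serves for both values of $k$. The proof
also lowers the two bounds to their optimal values, $\lfloor(2n+1)/3\rfloor$ and
$n/2$. Thus Dirac's condition already makes the $3$-switch graph connected.
\end{abstract}

\section{Introduction}

Let $G$ be a graph of even order $n$, and write $\cM_G$ for its set of perfect
matchings. By Dirac's theorem~\cite{Dir52}, this set is non-empty once
$\delta(G)\ge n/2$. How large must $\delta(G)$ be before one can travel through
all of $\cM_G$ by small changes? And how soon does a random sequence of such
changes forget its starting point?

To make this precise, say that distinct $M,M'\in\cM_G$ differ by a
\emph{$k$-switch} if $|M\sd M'|\le 2k$. These pairs are the edges of the
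\emph{$k$-switch graph} $\cH_k(G)$ on $\cM_G$. Kang and
Legrand-Duchesne~\cite{KL26} answered both questions for $k=2$ and $k=3$, up to a
small additive constant in the degree. Our purpose is to give a simpler proof of
their theorem. We obtain it in the following sharp form.

\begin{theorem}\label{thm:main}
Let $k\in\{2,3\}$. Let $G$ be a graph of even order $n$ with
$\delta(G)>2(n-1)/(k+1)$, or a balanced bipartite graph on $2n$ vertices with
$\delta(G)>2n/(k+1)$. Then $\cH_k(G)$ is connected and has diameter $O(n)$.
Moreover, the lazy random walk on $\cH_k(G)$ has spectral gap at least
$n^{-O(1)}$ and mixing time at most $n^{O(1)}$.
\end{theorem}

An inverse polynomial spectral gap is what is meant by expansion, both here and
in~\cite{KL26}. The constructions of~\cite{KL26} show that none of the four
degree conditions can be relaxed.

\begin{theorem}\label{thm:lower}
Let $k\in\{2,3\}$ and $n\ge10$. If $n$ is even, some $n$-vertex graph of minimum
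degree $\lfloor 2(n-1)/(k+1)\rfloor$ has a disconnected $k$-switch graph. For
$n$ of either parity, so does some balanced bipartite graph on $2n$ vertices of
minimum degree $\lfloor 2n/(k+1)\rfloor$.
\end{theorem}

The main result of~\cite{KL26} on $2$-switches also has a clause about isolated
matchings. We include it, with a slightly better example.

\begin{theorem}\label{thm:isolated}
Let $n\ge4$ be even. If $G$ has $n$ vertices and $\delta(G)\ge n/2+1$, then
$\cH_2(G)$ has no isolated vertex. This fails for some $n$-vertex graph with
$\delta(G)=n/2-1$.
\end{theorem}

Together, these statements contain Theorems~1.1, 1.2 and~1.6 of~\cite{KL26}; see
Table~\ref{tab} for a comparison. We do not revisit the separate results of that
paper on shattering, on smaller matchings, or on the Caccetta--H\"aggkvist
conjecture.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
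\hline
 & Bounds in~\cite{KL26} & Exact value\\
\hline
General, $k=2$ & $[\lfloor(2n+1)/3\rfloor,\ \lfloor2n/3\rfloor+1]$ & $\lfloor(2n+1)/3\rfloor$\\
General, $k=3$ & $[n/2,\ n/2+2]$ & $n/2$\\
Bipartite, $k=2$ & $\lfloor2n/3\rfloor+1$ & $\lfloor2n/3\rfloor+1$\\
Bipartite, $k=3$ & $\lfloor n/2\rfloor+1$ & $\lfloor n/2\rfloor+1$\\
\hline
\end{tabular}
\caption{The least minimum degree that forces $\cH_k(G)$ to be connected, or to
be an expander, for $n\ge10$.}\label{tab}
\end{table}

\subsection{Switch chains and earlier arguments}

Broder~\cite{Bro86} proposed to sample perfect matchings of dense bipartite
graphs with a chain that also visits matchings with two uncovered vertices.
Jerrum and Sinclair~\cite{JS89} proved that this chain mixes rapidly, by
unwinding alternating cycles and encoding each intermediate state with a
complementary matching. The $2$-switch chain, which never leaves $\cM_G$, goes
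back to Diaconis, Graham and Holmes~\cite{DGH01}. Its behaviour on hereditary
classes was studied by Dyer, Jerrum and M\"uller~\cite{DJM17}.

The proof in~\cite{KL26} first shows by induction that $\cH_4(G)$ is connected.
It then passes to $3$-switches and to $2$-switches through four counting
arguments, one of which uses discharging. For rapid mixing it builds a second
system of paths, whose steps fall into nine cases, and decodes them case by
case.

We keep the descent from $4$ to $3$ to $2$, but need only two ingredients. The
first is to follow the Jerrum--Sinclair path and to complete each matching on it
\emph{independently of the others}. A completion changes at most three edges and
a step at most two, so consecutive completions differ by a $4$-switch. This
replaces both the induction and the nine cases. The idea of projecting
Jerrum--Sinclair paths onto a switch chain is that of Amanatidis and
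Kleer~\cite{AK20}; Kleer, Patel and Stroh~\cite{KPS20} applied it to $2$-factors
of dense graphs. We describe the paths by cutting a vertex order, in the manner
of Berger, Kenyon, Mossel and Peres~\cite{BKMP05}.

The second ingredient breaks a switch on a $6$-cycle or an $8$-cycle into smaller
ones. As in~\cite[Lemmas~3.4 and~3.6]{KL26}, we use either a chord or a matching
edge outside the cycle, and our detours through that edge are essentially theirs.
What is new is that \emph{any} five adjacencies of the right parity allow a
detour, so that a single average handles all four cases. An additional
observation on chords gives the exact thresholds.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and recalls two standard facts.
Connectedness is proved in Section~\ref{sec:upper} and its sharpness in
Section~\ref{sec:lower}. Section~\ref{sec:mixing} completes the proof of
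Theorem~\ref{thm:main}, and Section~\ref{sec:isolated} deals with isolated
matchings. We end with a question in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

To treat both settings at once, regard $G$ as a spanning subgraph of a host
graph $K$, which is either $K_n$ with $n$ even or $K_{n,n}$. Let $V$ be its
vertex set, let $\nu=|V|\le2n$, and let $d$ be the degree of $K$. Thus $d=n-1$
in the general case and $d=n$ in the bipartite case. Put
\[
\sigma(G)=\min\{\deg_G(u)+\deg_G(v): uv\in E(K)\setminus E(G)\},
\]
with $\sigma(K)=\infty$. The hypothesis of Theorem~\ref{thm:main} implies the
Ore-type condition
\begin{equation}\label{eq:ore}
\sigma(G)>\frac{4d}{k+1},
\end{equation}
and this is all that we use. We write $\Phi=|\cM_G|$, and assume $\Phi\ge2$ to
avoid trivialities. For a matching $M$ and $U\subseteq V$, the set of edges of
$M$ inside $U$ is $M[U]$. All implicit constants are absolute.

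\subsection{Markov chains}

The \emph{lazy random walk} on a graph stays put with probability $1/2$, and
otherwise moves to a uniformly random neighbour. Laziness is needed, since
$\cH_2(G)$ is bipartite whenever $G$ is. The \emph{mixing time} is the number of
steps after which, from every starting state, the total variation distance to
stationarity is at most $1/4$. The only result that we use without proof is the
general canonical paths bound.

\begin{lemma}[Sinclair {\cite[Proposition~1 and Theorem~5]{Sin92}}]\label{lem:paths}
Let $P$ be a finite, irreducible, reversible Markov chain with holding
probabilities at least $1/2$ and stationary distribution $\pi$. For each ordered
pair $(S,T)$ of states, let $\gamma_{ST}$ be a walk from $S$ to $T$ consisting of
at most $L$ transitions of positive probability. Put
\[
\varrho=\max_{Z\ne Z',\ P(Z,Z')>0}\ \frac{L}{\pi(Z)P(Z,Z')}
\sum_{(S,T):\ \gamma_{ST}\text{ uses }(Z,Z')}\pi(S)\pi(T).
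\]
Then $P$ has spectral gap at least $1/\varrho$ and mixing time at most
$\lceil\varrho\ln(4/\min\pi)\rceil$.
\end{lemma}

The bound is usually stated for paths; shortening a walk to a path cannot
increase $\varrho$.

\subsection{Completing a matching}

Call a matching of $G$ \emph{almost perfect} if it leaves at most two vertices
uncovered. The next observation is classical~\cite{Bro86,JS89}, and also appears
in~\cite[Lemma~2.1]{KL26}.

\begin{lemma}\label{lem:complete}
Suppose $\sigma(G)\ge d$. To each almost perfect matching $X$ we can assign a
perfect matching $\widehat X$ so that $X\sd\widehat X$ is empty, or is a path of
length $1$ or $3$ between the two uncovered vertices. Each perfect matching is
assigned $O(n^2)$ times, so there are $O(n^2\Phi)$ almost perfect matchings.
\end{lemma}

\begin{proof}
If $X$ is perfect, let $\widehat X=X$. Otherwise its uncovered vertices $u,v$ are
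adjacent in $K$. If $uv\in E(G)$, add this edge. If not, consider the neighbours
of $u$ and the $X$-partners of the neighbours of $v$. These two sets have total
size at least $d$, and both lie in $N_K(u)\setminus\{v\}$, which has size $d-1$.
So some $xy\in X$ has $ux,yv\in E(G)$, and we replace $xy$ by $ux$ and $yv$.

We can recover $X$ from $\widehat X$ and $\{u,v\}$: delete the edges at $u$ and
$v$ and, if there were two of them, join their other ends. This gives the count.
\end{proof}

\section{Connectedness of the switch graph}\label{sec:upper}

In this section we establish the first half of Theorem~\ref{thm:main}, in its
Ore-type form.

\begin{theorem}\label{thm:connected}
If $k\in\{2,3\}$ and \eqref{eq:ore} holds, then $\cH_k(G)$ is connected and has
diameter at most $16\nu$.
\end{theorem}

Condition~\eqref{eq:ore} for $k=2$ implies the one for $k=3$, which in turn
implies $\sigma(G)\ge d$. So the theorem follows from Lemma~\ref{lem:four} below
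and at most two applications of Lemma~\ref{lem:shorten}.

\subsection{Walks of 4-switches}\label{ssec:walks}

Let $S,T\in\cM_G$. The components of $S\cup T$ are single edges and even cycles.
List the vertices as $w_1,\dots,w_\nu$, taking the components one after another
and following each cycle in cyclic order. We choose this list by a rule that
depends only on the graph $S\cup T$. For $0\le i\le\nu$, let
$U_i=\{w_1,\dots,w_i\}$ and
\[
X_i=T[U_i]\cup S[V\setminus U_i],\qquad Y_i=S[U_i]\cup T[V\setminus U_i].
\]
Say that an edge \emph{crosses} if it has exactly one end in $U_i$. By the choice
of the list, $S$ and $T$ have at most two crossing edges in total, where a common
edge counts twice. Each crossing edge of $S$ or $T$ leaves one of its ends
uncovered in $X_i$ and the other in $Y_i$, and all uncovered vertices arise in
this way. Hence $X_i$ and $Y_i$ are almost perfect.

\begin{lemma}\label{lem:four}
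If $\sigma(G)\ge d$, then after omitting consecutive repetitions,
$\widehat X_0,\widehat X_1,\dots,\widehat X_\nu$ is a walk from $S$ to $T$ in
$\cH_4(G)$.
\end{lemma}

\begin{proof}
We have $X_0=S$ and $X_\nu=T$. The matchings $X_{i-1}$ and $X_i$ differ only in
edges at $w_i$, so $|X_{i-1}\sd X_i|\le2$. Therefore
$|\widehat X_{i-1}\sd\widehat X_i|\le3+2+3=8$.
\end{proof}

We call this the \emph{canonical walk} from $S$ to $T$.

\subsection{From $(k+1)$-switches to $k$-switches}

\begin{lemma}\label{lem:shorten}
If $k\in\{2,3\}$ and \eqref{eq:ore} holds, then any two matchings adjacent in
$\cH_{k+1}(G)$ are at distance at most $4$ in $\cH_k(G)$.
\end{lemma}

\begin{proof}
Let $M,M'$ be the two matchings. Their symmetric difference has at most two
cycles. If these have length at most $2k$, we switch them in turn. So assume that
$M\sd M'$ is a single cycle $C=v_1\dots v_{2k+2}$, with indices modulo $2k+2$.
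Call a chord of $C$ in $G$ \emph{even} if it has the form $v_iv_{i+3}$. As $C$ has
length $6$ or $8$, every other chord joins indices of equal parity; call these
\emph{odd}. Since $M$ and $M'$ play symmetric roles, we may assume $v_1v_2\in M$
after any relabelling of $C$.

\medskip\noindent\textbf{Step 1: even chords.}
If $v_1v_4$ is a chord, then switching on $v_1v_2v_3v_4$ and then on
$v_1v_4v_5\dots v_{2k+2}$ turns $M$ into $M'$. Thus \emph{a switch on a
$(2k+2)$-cycle with an even chord is a sequence of two $k$-switches}. We may
therefore assume that $C$ has no even chord.

\medskip\noindent\textbf{Step 2: odd chords.}
Suppose that $v_1v_j$, $v_2v_{j+1}$ and $v_3v_{j+2}$ are all chords, for some
$j\in\{3,5\}$. In $M$, replace $v_1v_2$ and $v_jv_{j+1}$ by $v_1v_j$ and
$v_2v_{j+1}$. The result differs from $M'$ on the cycle
\[
v_1\,v_jv_{j-1}\dots v_2\,v_{j+1}\dots v_{2k+2}.
\]
This cycle contains the path $v_3v_2v_{j+1}v_{j+2}$, so $v_3v_{j+2}$ is an even
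chord of it, and Step~1 finishes the proof with three switches in all.

We may therefore assume that no three consecutive rotations of an odd chord are
all present. Under rotation, the possible odd chords form one orbit of size $6$
if $k=2$, and two orbits of sizes $8$ and $4$ if $k=3$. At most two thirds of each
orbit is present. So the number $c$ of chords satisfies $c\le4$ if $k=2$, and
$c\le5+2=7$ if $k=3$. In the bipartite case, $c=0$.

\medskip\noindent\textbf{Step 3: finding an edge with five marks.}
Consider the ordered pairs $(x,y)$ with $xy\in M\cap M'$. In the bipartite case,
keep only those with $x$ on the same side as $v_2$. The number of pairs is
$m=n-2k-2$ in the general case and $m=n-k-1$ in the bipartite case. Say that
$(x,y)$ \emph{marks} $v_i$ if $i$ is odd and $xv_i\in E(G)$, or $i$ is even and
$yv_i\in E(G)$. Each edge between $V(C)$ and $V\setminus V(C)$ produces exactly
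one mark.

The pairs $v_iv_{i+3}$ with $i$ odd partition $V(C)$ and lie in
$E(K)\setminus E(G)$. So the total number of marks is at least
\[
(k+1)\sigma(G)-4(k+1)-2c.
\]
By~\eqref{eq:ore}, this exceeds $4m$:
\begin{itemize}
\item in the bipartite case, it is more than $4n-4(k+1)=4m$;
\item in the general case with $k=2$, it is more than $4(n-1)-12-8=4m$;
\item in the general case with $k=3$, we have $\sigma(G)\ge n$, and it is at least
$4n-16-14=4m+2$.
\end{itemize}
Hence some pair $(x,y)$ marks at least five vertices. Fix such a pair.

\medskip\noindent\textbf{Step 4: the detour.}
More than half of $C$ is marked, so $v_i$ and $v_{i+3}$ are both marked for some
$i$. Rotate the labels so that these are $v_1$ and $v_4$. As there are five
marks, some $v_j$ with $5\le j\le2k+2$ is marked as well. Applying the reflection
$i\mapsto5-i$ if necessary, we may take $j$ even. (Whenever a relabelling changes
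the parities, we also exchange the names $x$ and $y$.) Now $xv_1$, $yv_4$ and
$yv_j$ are edges of $G$. Starting from $M$, switch in turn on the cycles
\[
x\,v_1v_2v_3v_4\,y,\qquad y\,v_4v_5\dots v_j,\qquad
y\,v_jv_{j+1}\dots v_{2k+2}v_1\,x.
\]
The first switch matches $x$ to $v_1$ and $y$ to $v_4$. The second moves the
partner of $y$ to $v_j$, and the third restores $xy$. Each edge of $C$ is switched
exactly once, so we arrive at $M'$.

The three cycles have lengths $6$, $j-2$ and $2k+6-j$, and the last two are at
most $2k$ because $6\le j\le2k+2$. If $k=3$, we are done. If $k=2$, only one
vertex of $C$ can be unmarked, so $yv_2$ or $xv_3$ is an edge. This edge is an
even chord of the first cycle, and Step~1 replaces the first switch by two
$2$-switches.
\end{proof}

Step~2 serves only to reach the exact thresholds. Under the hypotheses
of~\cite{KL26}, the count in Step~3 already works with the trivial bounds $c\le6$
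for $k=2$ and $c\le12$ for $k=3$.

\section{Extremal examples}\label{sec:lower}

We use the blown-up paths and cycles of~\cite[Section~4.2]{KL26}. The general
example for $k=2$ appears earlier, for Hamiltonian cycles, in~\cite{KPS20}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{General case.}
Take disjoint sets $A_0,\dots,A_k$, join consecutive sets completely, and make
$A_0$ and $A_k$ cliques. Suppose that a perfect matching has $m_0$ edges inside
$A_0$, has $m_i$ edges between $A_{i-1}$ and $A_i$ for $1\le i\le k$, and has
$m_{k+1}$ edges inside $A_k$. Then
\[
2m_0+m_1=|A_0|,\qquad m_i+m_{i+1}=|A_i|\quad(0<i<k),\qquad m_k+2m_{k+1}=|A_k|.
\]
Conversely, every solution in non-negative integers comes from a perfect
matching. Any change in $m_0$ changes $m_0,\dots,m_{k+1}$ by at least
$1,2,\dots,2,1$ respectively, and so involves at least $2k+2$ edges. Thus $m_0$
is constant on each component of $\cH_k(G)$. It remains to choose the sizes so
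that $m_0=t$ is possible for both $t=0$ and $t=1$.

For $k=2$, take sizes $|A_1|\ge|A_0|\ge|A_2|$ as equal as possible with sum $n$.
The minimum degree is $|A_1|+|A_2|-1=\lfloor(2n-2)/3\rfloor$. We get
$m_1=|A_0|-2t\ge0$ and $0\le m_2=|A_1|-|A_0|+2t\le3\le|A_2|$, and $|A_2|-m_2$ is
even because $n$ is.

For $k=3$, take sizes $p,q,q,p$, where $p=\lfloor n/4\rfloor$ and $q=n/2-p$. The
minimum degree is $n/2-1$, and $(t,\,p-2t,\,q-p+2t,\,p-2t,\,t)$ is a solution.

\medskip\noindent\emph{Bipartite case.}
For $i$ modulo $k+1$, take sets $A_i$ and $B_i$, both of size
\[
n_i=\left\lfloor\frac{(i+1)n}{k+1}\right\rfloor-\left\lfloor\frac{in}{k+1}\right\rfloor\ge1,
\]
and join $A_i$ completely to $B_i\cup B_{i+1}$. The minimum degree is
$\min_i(n_i+n_{i+1})=\lfloor2n/(k+1)\rfloor$. If a perfect matching has $t$ edges
between $A_0$ and $B_1$, then for every $i$ it has $t$ edges between $A_i$ and
$B_{i+1}$, and $n_i-t$ between $A_i$ and $B_i$. Changing $t$ changes all $2k+2$ of
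these counts, so no $k$-switch does so. Both $t=0$ and $t=1$ occur.
\end{proof}

Examples of smaller minimum degree are obtained by deleting edges outside two
matchings that lie in different components.

\section{Rapid mixing}\label{sec:mixing}

It remains to see that the canonical walks are well spread. We use the
complementary encoding of Jerrum and Sinclair~\cite{JS89}, with the notation of
Subsection~\ref{ssec:walks}.

\begin{lemma}\label{lem:encode}
Suppose $\sigma(G)\ge d$, and fix a vertex $w$ and an almost perfect matching $X$.
There are $O(n^2\Phi)$ pairs $(S,T)$ such that $w_i=w$ and $X_i=X$ for some
$i\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:complete}, there are $O(n^2\Phi)$ choices for $Y_i$. The
crossing edges of $S$ and of $T$ have their ends among the at most four vertices
uncovered by $X$ or by $Y_i$, so there are $O(1)$ choices for these two sets of
edges. Their union with $X$ and $Y_i$ is $S\cup T$. This graph determines the
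list, and then $w$ determines $U_i$. Finally, $S$ consists of $Y_i[U_i]$,
$X[V\setminus U_i]$ and its crossing edges, and $T$ is recovered symmetrically.
\end{proof}

\subsection{The 2- and 3-switch chains}

Together with Theorem~\ref{thm:connected}, the next result proves
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:mixing}
If $k\in\{2,3\}$ and \eqref{eq:ore} holds, then the lazy random walk on
$\cH_k(G)$ has spectral gap at least $n^{-O(1)}$ and mixing time at most
$n^{O(1)}$.
\end{theorem}

\begin{proof}
A given perfect matching equals $\widehat X$ for $O(n^2)$ matchings $X$, and there
are $O(n)$ choices of $w$. So by Lemma~\ref{lem:encode} it lies on $O(n^5\Phi)$
canonical walks, including the $\Phi$ walks that start there.

Use Lemma~\ref{lem:shorten} to replace each step of each canonical walk by at
most $16$ steps in $\cH_k(G)$. This graph has maximum degree $D=O(n^k)$. If a new
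walk visits $Z$, then the old one visited one of the $O(D^{16})$ matchings within
distance $16$ of $Z$. Hence each $Z$ lies on at most $n^{O(1)}\Phi$ new walks.

The stationary probabilities are proportional to the degrees, so they lie between
$1/(D\Phi)$ and $D/\Phi$. Every transition has probability at least $1/(2D)$. In
Lemma~\ref{lem:paths} we thus have
\[
\varrho\le16\nu\cdot2D^2\Phi\cdot n^{O(1)}\Phi\cdot(D/\Phi)^2=n^{O(1)}.
\]
Since $\ln(D\Phi)=O(n\log n)$, the theorem follows.
\end{proof}

The same computation applies to any lazy symmetric chain that makes each
$k$-switch with probability at least $n^{-O(1)}$. Such a chain samples almost
uniformly from $\cM_G$.

\subsection{The 4-switch chain}

Although it is not needed above, the explicit bound
of~\cite[Theorem~5.1]{KL26} also follows from our walks, under a weaker degree
condition. The chain considered there is of the following type.

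\begin{theorem}
Suppose $\sigma(G)\ge d$. Let $P$ be a lazy symmetric chain on $\cM_G$ that
switches any given alternating cycle of length $2j\le8$ with probability
$\Omega(n^{-j})$. Then $P$ has mixing time $O(n^8\log n)$.
\end{theorem}

\begin{proof}
Consider a step from $Z=\widehat X_{i-1}$ to $Z'=\widehat X_i$, with
$|Z\sd Z'|=2j>0$. The paths $Z\sd X_{i-1}$, $X_{i-1}\sd X_i$ and $X_i\sd Z'$, of
which the first or last may be empty, join up into a closed walk $W$ of length at
most $8$. It contains $w_i$ and the vertices uncovered by $X_i$. The edges that
$W$ uses an odd number of times form $Z\sd Z'$, so $W$ has at most $4-j$ other
edges. As $W$ is connected, it has at most $4-j$ other vertices. Also $Z\sd Z'$
is a single cycle: this is automatic for $j\le3$, and for $j=4$ it is all of $W$.

Given $(Z,Z')$, there are therefore $O(n^{4-j})$ choices for $V(W)$. The same
bound holds for $(w_i,X_i)$, since $X_i$ is determined by $Z'$ and its uncovered
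vertices. By Lemma~\ref{lem:encode}, the step is used by $O(n^{6-j}\Phi)$
canonical walks. As $\pi$ is uniform, $\varrho=O(n\cdot n^j\cdot n^{6-j})=O(n^7)$,
and Lemma~\ref{lem:paths} gives the result.
\end{proof}

\section{Isolated perfect matchings}\label{sec:isolated}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
The first assertion is proved as in~\cite{KL26}. Let $uv\in M\in\cM_G$. The set
$N(u)\setminus\{v\}$ and the set of $M$-partners of $N(v)\setminus\{u\}$ each
contain at least $n/2$ of the $n-2$ vertices other than $u$ and $v$. So they meet,
and some $xy\in M\setminus\{uv\}$ has $ux,yv\in E(G)$. This is a $2$-switch.

For the example, join distinct $x,y\in\mathbb Z/n\mathbb Z$ when
$x+y\in\{1,\dots,n/2\}$. The minimum degree is $n/2-1$. Since $n$ is even, the
edges of sum $1$ form a perfect matching $M$. A $2$-switch on $M$ would introduce
two edges $\{x,y\}$ and $\{1-x,1-y\}$ outside $M$. Their sums would lie in
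$\{2,\dots,n/2\}$ and add up to $2$ modulo $n$. This is impossible, as the total
lies between $4$ and $n$.
\end{proof}

\section{Perspectives}\label{sec:open}

Our argument loses a large power of $n$ when it passes from $4$-switches to
smaller ones. This is because Lemma~\ref{lem:shorten} provides just one detour,
even when the degree leaves room for many.

\begin{problem}
Fix $\varepsilon>0$. What is the order of the largest mixing time of the lazy
random walk on $\cH_2(G)$, over all $n$-vertex graphs $G$ with
$\delta(G)\ge(2/3+\varepsilon)n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK20}
G.~Amanatidis and P.~Kleer.
Rapid mixing of the switch Markov chain for strongly stable degree sequences.
\emph{Random Structures Algorithms}, 57:637--657, 2020.

\bibitem{BKMP05}
N.~Berger, C.~Kenyon, E.~Mossel, and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
\emph{Probab. Theory Related Fields}, 131:311--340, 2005.

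\bibitem{Bro86}
A.~Z. Broder.
How hard is it to marry at random? (On the approximation of the permanent).
In \emph{Proc. 18th ACM Symposium on Theory of Computing}, pages 50--58, 1986.

\bibitem{DGH01}
P.~Diaconis, R.~Graham, and S.~P. Holmes.
Statistical problems involving permutations with restricted positions.
In \emph{State of the Art in Probability and Statistics}, pages 195--222. IMS, 2001.

\bibitem{Dir52}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{DJM17}
M.~Dyer, M.~Jerrum, and H.~M\"uller.
On the switch Markov chain for perfect matchings.
\emph{J. ACM}, 64(2):Article 12, 2017.

\bibitem{JS89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
\emph{SIAM J. Comput.}, 18(6):1149--1178, 1989.

\bibitem{KL26}
R.~J. Kang and C.~Legrand-Duchesne.
Dirac's theorem and the switch geometry of perfect matchings.
Preprint, arXiv:2604.17911, 2026.

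\bibitem{KPS20}
P.~Kleer, V.~Patel, and F.~Stroh.
Switch-based Markov chains for sampling Hamiltonian cycles in dense graphs.
\emph{Electron. J. Combin.}, 27(4):P4.29, 2020.

\bibitem{Sin92}
A.~Sinclair.
Improved bounds for mixing rates of Markov chains and multicommodity flow.
\emph{Combin. Probab. Comput.}, 1(4):351--370, 1992.

\end{thebibliography}

\end{document}
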